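# Continuity of the maximum-entropy inference for any number of observables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weis proved that, for two observables, the quantum maximum-entropy inference is continuous at a point exactly when the inverse numerical range map is strongly continuous there. We extend this theorem to $r$ observables, using an ancilla of dimension $\lceil r/2\rceil$, and show that this dimension is optimal. For every $r$, continuity is also equivalent to lower semicontinuity of the rank of the inferred state. It is independent of the prior state, which answers a question of Weis. We determine all states at which the expected value map is open. We also show that the discontinuity set is a union of relatively open faces, has codimension at least two, and is detected by ground-state level crossings.

## 1. Introduction

### Setting

Fix hermitian $d\times d$ matrices $A_1,\dots,A_r$. Let $D$ be the set of density matrices (states) on $\mathbb C^d$, and put
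$$E(\rho)=(\operatorname{tr}\rho A_i)_{i=1}^r,\qquad L=E(D),\qquad \Phi(\alpha)=\{\rho\in D:E(\rho)=\alpha\}.$$
We regard $E$ as a map $D\to L$. A map is *open at* $x$ if it sends neighborhoods of $x$ to neighborhoods of the image of $x$.

A *prior* is a positive definite state $\tau$. Let $\Psi_\tau(\alpha)$ be the minimizer of the relative entropy $\operatorname{tr}\rho(\log\rho-\log\tau)$ on the fiber $\Phi(\alpha)$. The *maximum-entropy inference* is $\rho^*=\Psi_{I/d}$. Writing $\operatorname{ran}$ for the range of a matrix, put
$$V_\alpha=\operatorname{ran}\rho^*(\alpha),\qquad m(\alpha)=\dim V_\alpha .$$

For $k\ge1$, let $S_k$ be the unit sphere of $\mathbb C^{d\times k}\cong\mathbb C^d\otimes\mathbb C^k$ in the Frobenius norm. The joint numerical range map of $A_1\otimes I_k,\dots,A_r\otimes I_k$ is
$$f_k:S_k\to f_k(S_k),\qquad f_k(X)=(\operatorname{tr}X^*A_iX)_{i=1}^r=E(XX^*).$$
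Its inverse is *strongly continuous* at $\alpha$ if $f_k$ is open at every point of $f_k^{-1}(\alpha)$. For $r=2$, the map $f_1$ is the usual numerical range map of $A_1+iA_2$.

### Previous results

For **two observables**, Weis [17, Thm. 1.1] proved that $\rho^*$ is continuous at $\alpha$ if and only if $f_1^{-1}$ is strongly continuous at $\alpha$. He also proved that $E$ is then open on all of $\Phi(\alpha)$, and that continuity does not depend on the prior. Combining this with the eigenvalue criterion of Leake, Lins and Spitkovsky [8], he showed that there are only finitely many discontinuities, and generically none. Later work relates this theory to the smoothness of the boundary of the numerical range [15] and studies inverse continuity for Hilbert space operators [9].

For **arbitrary $r$**, the following was known.

- The map $\Psi_\tau$ is continuous at $\alpha$ if and only if $E$ is open at $\Psi_\tau(\alpha)$ (Weis [16]).
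- The inference is continuous at points where $L$ is locally simplicial. Continuity forces lower semicontinuity of the dimension of the face of $L$ generated by a point (Rodman, Spitkovsky, Szkoła and Weis [13]).
- At a discontinuity, the fiber contains a state of rank less than $m(\alpha)$. This is due to Chen et al. [6], who also give a separate sufficient condition and propose, from examples, that discontinuities correspond to certain level crossings.
- The map $E$ is open everywhere if $I,A_1,\dots,A_r$ span a $*$-algebra (Weis [18]).

Independence of the prior was asked in [16, Rem. 5.9]. The introduction of [17] leaves open, for $r>2$, whether all inference maps that select relative interior points of fibers have the same continuity points. The proof in [17] uses two facts that can fail for $r\ge3$: convexity of the numerical range, and openness of the midpoint map of $L$. I know of no later solution.

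### New results

**Theorem 1.** *Let $r\ge1$, let $k\ge r/2$ be an integer, let $\tau$ be a prior, and let $\alpha\in L$. The following are equivalent.*

- **(a)** *$\rho^*$ is continuous at $\alpha$.*
- **(b)** *$\Psi_\tau$ is continuous at $\alpha$.*
- **(c)** *$E$ is open at every point of $\Phi(\alpha)$.*
- **(d)** *$m(\beta)\ge m(\alpha)$ for all $\beta\in L$ near $\alpha$.*
- **(e)** *$f_k^{-1}$ is strongly continuous at $\alpha$.*

*The bound on $k$ is sharp: whenever $1\le k<r/2$, there are $r$ observables and a point at which (a) holds and (e) fails.*

The main theorem of [17] is the case $r=2$, $k=1$ of (a)⇔(e).

Theorem 1 rests on a description of the individual points of openness. Define the linear subspace
$$U_\alpha=\{x\in V_\alpha:\operatorname{dist}(x,V_\beta)\to0\text{ as }\beta\to\alpha\text{ in }L\}.$$

**Theorem 2.** *The map $E$ is open at $\rho\in\Phi(\alpha)$ if and only if $\operatorname{ran}\rho\subset U_\alpha$. If $k\ge r/2$, then $f_k$ is open at $X\in f_k^{-1}(\alpha)$ if and only if $\operatorname{ran}X\subset U_\alpha$.*

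All relative interior points of a fiber have the same range, so this also settles the question from [17].

Let $\Delta\subset L$ be the set of discontinuities of $\rho^*$. Let $G_\alpha$ be the face of $L$ that contains $\alpha$ in its relative interior $\operatorname{ri}G_\alpha$. For $u\in\mathbb R^r$ put $H(u)=\sum_iu_iA_i$. Its *ground projection* is the spectral projection of its least eigenvalue.

**Theorem 3.** *The following hold for all $d$ and $r$.*

1. *If $\alpha\in\Delta$, then $\operatorname{ri}G_\alpha\subset\Delta$.*
2. *A point $\alpha\in L$ lies in $\Delta$ if and only if there is a real analytic path $u:(-1,1)\to\mathbb R^r$ such that the ground projections of $H(u(t))$ converge, as $t\downarrow0$, to a projection $P$ with*
$$\operatorname{rank}P<m(\alpha),\qquad E(P/\operatorname{tr}P)\in\operatorname{ri}G_\alpha .$$
3. *$\Delta$ is empty if and only if the family of subspaces $\{V_\alpha:\alpha\in L\}$ is closed.*
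4. *$\Delta$ is semialgebraic, and is empty or has dimension at most $\dim L-2$. Dimension $r-2$ occurs for every $r\ge2$.*
5. *The tuples $(A_1,\dots,A_r)$ with $\Delta\neq\emptyset$ lie in a proper real algebraic subset of the space of hermitian $r$-tuples.*

Here and below, subspaces converge when their orthogonal projections do. Every sequence of subspaces has a convergent subsequence, and the dimension along a convergent sequence is eventually that of the limit.

## 2. Preliminaries

We write $\operatorname{rb}$ for the relative boundary. Sequences tending to $\alpha$ may take the value $\alpha$, and upper and lower limits as $\beta\to\alpha$ are understood accordingly. Directly from the definition, for $\rho\in\Phi(\alpha)$,
$$E\text{ is open at }\rho\iff\operatorname{dist}(\rho,\Phi(\beta))\to0\text{ as }\beta\to\alpha. \tag{1}$$

We use two results of Weis [16, Thm. 4.9 and Lemma 5.8], valid for every $r$ and every prior.

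- **(W1)** $\Psi_\tau$ is continuous at $\alpha$ if and only if $E$ is open at $\Psi_\tau(\alpha)$.
- **(W2)** $\Psi_\tau(\alpha)\in\operatorname{ri}\Phi(\alpha)$.

The nonempty faces of $D$ are the sets $D(V)=\{\rho\in D:\operatorname{ran}\rho\subset V\}$, where $V\ne0$ is a subspace. The relative interior of $D(V)$ consists of the states with range $V$.

The preimage $E^{-1}(G_\alpha)$ is such a face $D(V)$. By [12, Thm. 6.6 and Cor. 6.5.1], we have $\alpha\in E(\operatorname{ri}D(V))$ and $\operatorname{ri}\Phi(\alpha)=\Phi(\alpha)\cap\operatorname{ri}D(V)$. With (W2), this gives
$$E^{-1}(G_\alpha)=D(V_\alpha),\qquad \operatorname{ran}\Psi_\tau(\alpha)=V_\alpha\quad\text{for every prior }\tau. \tag{2}$$
Thus $m(\alpha)$ is the largest rank in $\Phi(\alpha)$. It depends only on $G_\alpha$, and it equals $d$ on $\operatorname{ri}L$. Moreover,
$$\beta\in\operatorname{rb}G_\alpha\ \Longrightarrow\ \dim G_\beta<\dim G_\alpha\ \text{ and }\ m(\beta)<m(\alpha). \tag{3}$$

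A face of $L$ is *exposed* if it is the set of minimizers of $\langle u,\cdot\rangle$ for some $u$, with $u=0$ allowed. Its preimage is then $D(\operatorname{ran}P)$, where $P$ is the ground projection of $H(u)$.

## 3. Openness of the expected value map

Call a sequence $(\beta_n)$ in $L$ **deep** if there is $\delta>0$ such that
$$\operatorname{dist}(\beta_n,\operatorname{rb}G_{\beta_n})\ge\delta\quad\text{for all }n.$$
The distance to the empty set is $\infty$, so sequences of extreme points are deep. Deep sequences replace the sequences of extreme points used in the planar argument of [17].

**Lemma 4.** *Let $g:L\to\mathbb R$ be bounded and convex, and let $s=\limsup_{\beta\to\alpha}g(\beta)$. There is a deep sequence $\beta_n\to\alpha$ with $g(\beta_n)\to s$.*

*Proof.* Among all sequences with $\beta_n\to\alpha$ and $g(\beta_n)\to s$, choose one that minimizes $\max_n\dim G_{\beta_n}$. Suppose it is not deep. After passing to a subsequence, there are $\beta_n'\in\operatorname{rb}G_{\beta_n}$ with $|\beta_n-\beta_n'|\to0$.

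The ray from $\beta_n'$ through $\beta_n$ leaves $G_{\beta_n}$ at a point $\beta_n''\in\operatorname{rb}G_{\beta_n}$. Write
$$\beta_n=(1-t_n)\beta_n'+t_n\beta_n'',\qquad 0<t_n<1.$$
We may assume that $t_n\to t$, $g(\beta_n')\to s'$ and $g(\beta_n'')\to s''$. Convexity gives
$$s\le(1-t)s'+ts''.$$

Since $\beta_n'\to\alpha$, minimality and (3) give $s'<s$. This is a contradiction if $t=0$. If $t>0$, then $\beta_n''=\beta_n'+(\beta_n-\beta_n')/t_n$ also tends to $\alpha$. Hence $s''<s$, which is again a contradiction. ∎

**Lemma 5.** *Let $\beta_n\to\alpha$ be deep, and suppose $V_{\beta_n}\to V$. Then $V\subset V_\alpha$, the set $\Phi(\alpha)\cap D(V)$ is nonempty, and*
$$\operatorname{dist}(\sigma,\Phi(\beta_n))\to0\quad\text{for every }\sigma\in\Phi(\alpha)\cap D(V).$$

*Proof.* Every cluster point of $\rho^*(\beta_n)$ lies in $\Phi(\alpha)\cap D(V)$, so this set is nonempty.

Let $\sigma\in D(V)$, and let $P_n$ be the projection onto $V_{\beta_n}$. The states $\sigma_n=P_n\sigma P_n/\operatorname{tr}(P_n\sigma)$ are defined for large $n$ and converge to $\sigma$. By (2), $E(\sigma_n)\in G_{\beta_n}$. Put
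$$v_n=\beta_n-E(\sigma_n),\qquad v=\lim v_n=\alpha-E(\sigma).$$
The vector $v_n$ is parallel to $G_{\beta_n}$. Since the sequence is deep,
$$\beta_n+\delta v_n/|v_n|\in L\quad\text{whenever }v_n\ne0. \tag{4}$$

If $v\neq0$, then (4) gives $\alpha+\delta v/|v|\in L$. So $\alpha$ lies in the interior of a segment of $L$ with endpoint $E(\sigma)=\alpha-v$, and therefore $E(\sigma)\in G_\alpha$. This conclusion is trivial if $v=0$. By (2), $\sigma\in D(V_\alpha)$ in both cases. Hence $V\subset V_\alpha$.

Now suppose $\sigma\in\Phi(\alpha)$, so that $v_n\to0$. If $v_n=0$, put $\rho_n=\sigma_n$. Otherwise choose a state $\omega_n$ in the fiber over the point (4), and put
$$\rho_n=\frac{\delta\sigma_n+|v_n|\,\omega_n}{\delta+|v_n|}.$$
Then $E(\rho_n)=\beta_n$ and $\rho_n\to\sigma$. ∎

**Proposition 6.** *The map $E$ is open at $\rho\in\Phi(\alpha)$ if and only if $\operatorname{ran}\rho\subset U_\alpha$. Each of conditions (a)–(d) of Theorem 1 is equivalent to $U_\alpha=V_\alpha$.*

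*Proof.* Suppose $E$ is open at $\rho$, and let $\beta_n\to\alpha$. By (1), there are $\rho_n\in\Phi(\beta_n)$ tending to $\rho$. For every $y\in\mathbb C^d$, the vectors $\rho_ny\in V_{\beta_n}$ tend to $\rho y$. Thus $\operatorname{ran}\rho\subset U_\alpha$.

Next, let $\rho\in\Phi(\alpha)$ be arbitrary. The function $g(\beta)=\operatorname{dist}(\rho,\Phi(\beta))$ is bounded. It is convex because
$$(1-t)\Phi(\beta)+t\Phi(\gamma)\subset\Phi((1-t)\beta+t\gamma).$$
Take a deep sequence from Lemma 4, and pass to a subsequence with $V_{\beta_n}\to V$. If $\operatorname{ran}\rho\subset V$, then Lemma 5 gives $\limsup_{\beta\to\alpha}g(\beta)=0$, so $E$ is open at $\rho$. This applies in two situations.

- If $\operatorname{ran}\rho\subset U_\alpha$, it applies because $U_\alpha\subset V$. This proves the first assertion.
- If (d) holds, then $\dim V\ge m(\alpha)$, while $V\subset V_\alpha$ by Lemma 5. So $V=V_\alpha\supset\operatorname{ran}\rho$. This proves (d)⇒(c).

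By the first assertion, (W1) and (2), each of (a), (b), (c) is equivalent to $U_\alpha=V_\alpha$.

Finally, suppose $U_\alpha=V_\alpha$ and $\beta_n\to\alpha$. Every cluster point of $(V_{\beta_n})$ contains $V_\alpha$, so $m(\beta_n)\ge m(\alpha)$ for large $n$. This is (d). ∎

## 4. The numerical range map

We use the hermitian form of the rank bound of Barvinok [3] and Pataki [10]:

**(R)** If $\sigma$ is an extreme point of the set of positive semidefinite solutions of $N$ real affine equations, then $(\operatorname{rank}\sigma)^2\le N$.

Indeed, otherwise some nonzero hermitian $K$ with $\operatorname{ran}K\subset\operatorname{ran}\sigma$ solves the homogeneous equations, and $\sigma\pm\varepsilon K$ are feasible for small $\varepsilon$.

If $r\le2k$, then $r+1<(k+1)^2$. By (R), every extreme point of a fiber has rank at most $k$, so it equals $XX^*$ for some $X\in S_k$. In particular, $f_k(S_k)=L$.

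The next proposition computes the image of a spherical cap. For $r=2$ and $k=1$, such images were shown to be convex in [8, Lemma 3.2]. Beck [4] obtained related convexity theorems for quadratic functions of matrices by semidefinite relaxation.

**Proposition 7.** *Let $r\le 2k$, $X\in S_k$ and $0<c<1$. Then*
$$f_k\big(\{Y\in S_k:\operatorname{Re}\operatorname{tr}X^*Y\ge c\}\big)=E\big(\{\rho\in D:\operatorname{tr}\sqrt{X^*\rho X}\ge c\}\big). \tag{5}$$

*Proof.* The inclusion $\subset$ follows from
$$\operatorname{Re}\operatorname{tr}X^*Y\le\|X^*Y\|_1=\operatorname{tr}\sqrt{X^*YY^*X}.$$

Conversely, let $\rho\in D$, put $B=X^*\rho X$, and suppose $\operatorname{tr}\sqrt B\ge c$. Then $B\neq0$. Consider the compact convex set
$$C=\{\sigma\in D:E(\sigma)=E(\rho),\ X^*\sigma X\in\mathbb RB\}.$$
On $C$, write $X^*\sigma X=t(\sigma)B$. The function $t$ is affine and $t(\rho)=1$. So some extreme point $\sigma$ of $C$ has $t(\sigma)\ge1$.

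The line $\mathbb RB$ has codimension $k^2-1$ in the hermitian $k\times k$ matrices. Hence $C$ is cut out of the positive semidefinite cone by
$$1+r+(k^2-1)\le k^2+2k<(k+1)^2$$
real affine equations. By (R), $\sigma=YY^*$ for some $Y\in S_k$.

By polar decomposition, we can multiply $Y$ on the right by a unitary so that $X^*Y$ becomes positive semidefinite. This does not change $YY^*$. Then $X^*Y=\sqrt{t(\sigma)B}$, so $\operatorname{tr}X^*Y\ge c$. Also $f_k(Y)=E(\rho)$. ∎

**Proof of Theorem 2.** The first statement is part of Proposition 6.

For $0<c<1$, the caps in (5) form a neighborhood base of $X$ in $S_k$. The quantity $\operatorname{tr}\sqrt{X^*\rho X}=\|\rho^{1/2}X\|_1$ is the fidelity $F$ of $\rho$ and $XX^*$. By the Fuchs–van de Graaf inequalities [7],
$$1-F\le\tfrac12\|\rho-XX^*\|_1\le\sqrt{1-F^2}.$$
So the sets of states in (5) form a neighborhood base of $XX^*$ in $D$. Both $f_k$ and $E$ have image $L$. Therefore $f_k$ is open at $X$ if and only if $E$ is open at $XX^*$. Since $\operatorname{ran}XX^*=\operatorname{ran}X$, the second statement follows. ∎

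**Proof of Theorem 1.** By Proposition 6, conditions (a)–(d) are equivalent to $U_\alpha=V_\alpha$. This equality implies (e) by Theorem 2.

Suppose (e) holds. Every extreme point of $\Phi(\alpha)$ equals $XX^*$ for some $X\in f_k^{-1}(\alpha)$, so its range lies in $U_\alpha$. Taking convex combinations, every state in $\Phi(\alpha)$ has range in $U_\alpha$. This gives (c).

*Sharpness.* Let $r\ge2k+1$. Take $d=k+2$, with orthonormal basis $e_1,\dots,e_k,e_+,e_-$. Define
$$A_{2j-1}=e_je_-^*+e_-e_j^*,\qquad A_{2j}=i(e_je_-^*-e_-e_j^*)\qquad(1\le j\le k),$$
$$A_{2k+1}=e_+e_+^*-e_-e_-^*.$$
Let any remaining observables be zero. All $A_i$ are traceless, so $0=E(I/d)\in\operatorname{ri}L$. Thus (d), and hence (a), holds at $0$.

For $0<t<1$, let $\beta_t$ have coordinate $-t$ in position $2k+1$ and zeros elsewhere. It is attained by the unit vector
$$\sqrt{(1-t)/2}\;e_++\sqrt{(1+t)/2}\;e_-,$$
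so $\beta_t\in f_k(S_k)$. The matrix $X=k^{-1/2}[e_1\ \cdots\ e_k]$ satisfies $f_k(X)=0$.

For all $Y$ in some neighborhood of $X$, the leading $k\times k$ block $B$ of $\rho=YY^*$ is invertible. Suppose that $f_k(Y)=\beta_t$ for such a $Y$. The first $2k$ coordinates show that the principal submatrix of $\rho$ on $e_1,\dots,e_k,e_-$ is $B\oplus[\rho_{--}]$. Since $\operatorname{rank}\rho\le k$, we get $\rho_{--}=0$. Then $-t=\rho_{++}\ge0$, a contradiction.

As $\beta_t\to0$ for $t\to0$, the map $f_k$ is not open at $X$. ∎

## 5. Continuity is constant on relatively open faces

**Proof of Theorem 3(1).** Let $G$ be a face of dimension $p\ge1$, and let $\alpha,\alpha'\in\operatorname{ri}G$. We assume $\alpha\notin\Delta$ and prove $\alpha'\notin\Delta$. The plan is to show that every point near $\alpha'$ generates the same face as some point near $\alpha$.

Choose $p$-dimensional simplices $T=\operatorname{conv}(a_0,\dots,a_p)$ and $T'=\operatorname{conv}(b_0,\dots,b_p)$ with
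$$\alpha,\alpha'\in\operatorname{ri}T,\qquad T\subset\operatorname{ri}T',\qquad T'\subset G.$$
For example, let $T'$ be a thin simplex around a slight prolongation of $[\alpha,\alpha']$, and shrink it slightly to get $T$.

Extend the barycentric coordinates of $T$ to an affine map $\lambda:\mathbb R^r\to\{t\in\mathbb R^{p+1}:\sum t_i=1\}$. Then $\Sigma=\lambda(T)$ is the standard simplex. For $t\in\Sigma$, define the compact convex sets
$$L_t=\{\beta\in L:\lambda(\beta)=t\},\qquad N_i=L_{\lambda(a_i)},\qquad C_t=\sum_{i=0}^pt_iN_i\subset L_t.$$
Since $\lambda$ is injective on $G$, we have $N_i\cap G=\{a_i\}$. Put $s=\lambda(\alpha)$.

*Step 1: $C_s$ is a neighborhood of $\alpha$ in $L_s$.*

Let $\beta_n\in L_s$ tend to $\alpha$. Write $\alpha=\sum c_ib_i$ with $c_i>0$ and $\sum c_i=1$. Choose $\sigma_i\in\Phi(b_i)$ and put $\rho=\sum c_i\sigma_i$. By Theorem 1(c), there are $\rho_n\in\Phi(\beta_n)$ tending to $\rho$.

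We now use the standard argument for stability of the state space; compare [14, Lemma 3]. There are positive semidefinite matrices $M_i$ with
$$\sum M_i=I,\qquad \rho^{1/2}M_i\rho^{1/2}=c_i\sigma_i.$$
To obtain them, take $c_i\rho^{-1/2}\sigma_i\rho^{-1/2}$ on $\operatorname{ran}\rho$, and add the projection onto $\ker\rho$ to $M_0$. Then $\rho_n=\sum_i\rho_n^{1/2}M_i\rho_n^{1/2}$, and the $i$th summand tends to $c_i\sigma_i$. Normalizing the summands and applying $E$, we find points $b_{n,i}\in L$ with
$$b_{n,i}\to b_i,\qquad \beta_n\in T_n':=\operatorname{conv}(b_{n,0},\dots,b_{n,p}).$$

Since $\Sigma\subset\operatorname{ri}\lambda(T')$, for large $n$ the map $\lambda$ is injective on $T_n'$ and $\lambda(T_n')\supset\Sigma$. Choose $y_{n,i}\in T_n'\cap N_i$. The points $\beta_n$ and $\sum_is_iy_{n,i}$ both lie in $T_n'$ and have the same image under $\lambda$. So they are equal, and $\beta_n\in C_s$.

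*Step 2: transfer to $\alpha'$.*

Let $\gamma_n\in L$ tend to $\alpha'$. For large $n$, the point $t_n=\lambda(\gamma_n)$ lies in $\operatorname{ri}\Sigma$. Let
$$\gamma_n'=\sum_it_{n,i}x_{n,i},\qquad x_{n,i}\in N_i,$$
be the point of $C_{t_n}$ nearest to $\gamma_n$. The points $\sum_it_{n,i}a_i\in C_{t_n}$ tend to $\alpha'$, so $\gamma_n'\to\alpha'$.

Any cluster point $(x_i)_i$ of $(x_{n,i})_i$ satisfies $\sum_i\lambda_i(\alpha')x_i=\alpha'$, with positive weights. Since $G$ is a face, $x_i\in G\cap N_i=\{a_i\}$. Hence $x_{n,i}\to a_i$, and
$$\eta_n:=\sum_is_ix_{n,i}\to\alpha.$$

Put $u_n=\gamma_n-\gamma_n'$. We claim that $u_n=0$ for large $n$.

The nearest point $\gamma_n'$ maximizes $\langle u_n,\cdot\rangle$ on $C_{t_n}$. So each $x_{n,i}$ maximizes this functional on $N_i$, and $\eta_n$ maximizes it on $C_s$. By Step 1, for large $n$ the point $\eta_n$ is a local maximizer on the convex set $L_s$, and hence a global one. Consider
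$$h_n(t)=\max_{y\in L_t}\langle u_n,y\rangle-\sum_it_i\langle u_n,x_{n,i}\rangle,\qquad t\in\Sigma.$$
This function is concave because $L$ is convex, and nonnegative because $C_t\subset L_t$. It vanishes at $s\in\operatorname{ri}\Sigma$, so it vanishes identically. Consequently
$$|u_n|^2=\langle u_n,\gamma_n\rangle-\langle u_n,\gamma_n'\rangle\le h_n(t_n)=0,$$
which proves the claim.

Thus $\gamma_n$ and $\eta_n$ are convex combinations, with positive weights, of the same points $x_{n,i}$. They therefore generate the same face. By Theorem 1(d) at $\alpha$,
$$m(\gamma_n)=m(\eta_n)\ge m(\alpha)=m(\alpha')$$
for large $n$. So (d) holds at $\alpha'$. ∎

## 6. Level crossings and the size of the discontinuity set

We use the following published results.

- **Asplund's theorem** [2]. In a finite-dimensional compact convex set, every point of a face of dimension at most $j$ is a limit of points of exposed faces of dimension at most $j$.
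- **Analytic curve selection** [5, Prop. 8.1.13]. If $Z$ is semialgebraic and $z\in\overline Z$, there is a real analytic path $\zeta$ on $(-1,1)$ with $\zeta(0)=z$ and $\zeta((0,1))\subset Z$.
- **Semialgebraic dimension** [5, §2.8]. A nonempty semialgebraic set $Z$ satisfies $\dim(\overline Z\setminus Z)<\dim Z$ and has the same dimension as its Zariski closure. Projections do not increase dimension.

**Lemma 8.** *Every $\beta\in L$ is a limit of points $\gamma_n$ such that $G_{\gamma_n}$ is exposed and $m(\gamma_n)\le m(\beta)$.*

*Proof.* Let $j=\liminf_{\gamma\to\beta}\dim G_\gamma$. Choose an open ball $B$ about $\beta$ such that $\dim G_\gamma\ge j$ on $B\cap L$. By Asplund's theorem, there are $\gamma_n\to\beta$ lying in exposed faces $F_n$ with $\dim F_n\le j$.

By (3), $\operatorname{rb}F_n$ does not meet $B$. After discarding finitely many terms, $G_{\gamma_n}=F_n$ and the sequence is deep. Pass to a subsequence with $V_{\gamma_n}\to V$. Lemma 5 gives $V\subset V_\beta$, so $m(\gamma_n)\le m(\beta)$ for large $n$. ∎

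**Proof of Theorem 3(2).** Let $\alpha\in\Delta$. By Theorem 1,
$$q:=\liminf_{\beta\to\alpha}m(\beta)<m(\alpha).$$
We have $m\ge q$ on a neighborhood of $\alpha$. Lemma 8 therefore gives $\beta_n\to\alpha$ with $G_{\beta_n}$ exposed and $m(\beta_n)=q$. By (3), $\operatorname{rb}G_{\beta_n}$ avoids that neighborhood, so the sequence is deep. Pass to a subsequence with $V_{\beta_n}\to V$. By Lemma 5,
$$\dim V=q,\qquad V\subsetneq V_\alpha,\qquad \Phi(\alpha)\cap D(V)\ne\emptyset. \tag{6}$$

Let $P$ be the projection onto $V$, and choose $\sigma\in\Phi(\alpha)\cap D(V)$. For small $\varepsilon>0$ we can write $P/q=\varepsilon\sigma+(1-\varepsilon)\sigma'$ with $\sigma'\in D(V)$. Since $E(\sigma)\in\operatorname{ri}G_\alpha$ and $E(\sigma')\in G_\alpha$, we get $E(P/q)\in\operatorname{ri}G_\alpha$.

Each $G_{\beta_n}$ is a proper exposed face, so the projection onto $V_{\beta_n}$ is the ground projection of $H(u_n)$ for some unit vector $u_n$. We may assume $u_n\to u_0$. Then $(u_0,P)$ lies in the closure of the semialgebraic set
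$$\{(u,Q):Q\text{ is the ground projection of }H(u)\}.$$
Curve selection gives the required path.

Conversely, suppose such a path is given, with ground projections $P(t)$. Put $\beta(t)=E(P(t)/\operatorname{tr}P(t))$. The fiber $\Phi(\beta(t))$ is contained in $D(\operatorname{ran}P(t))$. So $m(\beta(t))\le\operatorname{rank}P<m(\alpha)$ for small $t>0$.

The points $\beta(t)$ tend to $\alpha'=E(P/\operatorname{tr}P)\in\operatorname{ri}G_\alpha$, and $m(\alpha')=m(\alpha)$. Theorem 1 gives $\alpha'\in\Delta$, and part (1) gives $\alpha\in\Delta$. ∎

*Remark.* Part (2) recovers the openness theorem of [18]. Suppose the real span of $I,A_1,\dots,A_r$ is closed under squaring. It then contains all ground projections, and hence any limit $P$ of them. Such a $P$ is the ground projection of $-P$, so $m(E(P/\operatorname{tr}P))=\operatorname{rank}P$. Thus $\Delta=\emptyset$, and $E$ is open by Theorem 1.

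**Proof of Theorem 3(3).** Suppose $\alpha\in\Delta$. The space $V$ in (6) is a limit of members of the family. If $V=V_\gamma$ for some $\gamma$, then $\alpha\in E(D(V_\gamma))=G_\gamma$. This gives $V_\alpha\subset V$, contrary to (6). So the family is not closed.

Conversely, suppose $\rho^*$ is continuous and $V_{\beta_n}\to V$. Let $P_n$ and $P$ be the corresponding projections, and assume they all have rank $q$. By (2), the fiber through $P_n/q$ lies in $D(V_{\beta_n})$, where $P_n/q$ has maximal entropy. Hence $\rho^*(E(P_n/q))=P_n/q$. Taking limits gives $\rho^*(E(P/q))=P/q$, so $V=V_{E(P/q)}$. ∎

**Proof of Theorem 3(4).** Since $m(\beta)$ is the largest rank in $\Phi(\beta)$, the sets $Z_q=\{\beta\in L:m(\beta)\le q\}$ are semialgebraic by the Tarski–Seidenberg theorem. Theorem 1(d) says that
$$\Delta=\bigcup_{q<d}\big(\overline{Z_q}\setminus Z_q\big).$$
For $q<d$ we have $Z_q\subset\operatorname{rb}L$, so $\dim Z_q\le\dim L-1$. The dimension bound follows.

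For sharpness we take an iterated pyramid over the example of Weis and Knauf recalled in [17, §6]. On $\mathbb C^2\oplus\mathbb C\oplus\mathbb C^{r-2}$, let
$$A_1=\begin{pmatrix}0&1\\1&0\end{pmatrix}\oplus1\oplus0,\qquad A_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix}\oplus0\oplus0,$$
and let $A_3,\dots,A_r$ be the coordinate projections of the last summand. Consider the points
$$(w\cos\theta,\ w\sin\theta,\ p_3,\dots,p_r),\qquad p_j>0,\quad w=1-\textstyle\sum_jp_j>0.$$

The fiber over such a point consists of the states whose last diagonal entries are $p_3,\dots,p_r$ and whose leading $3\times3$ block has range in the eigenspace of $A_1\cos\theta+A_2\sin\theta$ for the eigenvalue $1$. That eigenspace has dimension two for $\theta=0$ and dimension one for $0<|\theta|<\pi$. Thus $m=r$ in the first case and $m=r-1$ in the second. All these points with $\theta=0$ lie in $\Delta$, and they form a set of dimension $r-2$. ∎

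**Proof of Theorem 3(5).** We use a dimension count of the kind that proves generic nondegeneracy in semidefinite programming [1].

Let $\alpha\in\Delta$. Then $\alpha\in\operatorname{rb}L$. Also $\Phi(\alpha)$ is not a singleton, because it contains every cluster point of $\rho^*(\beta)$ as $\beta\to\alpha$. Take a supporting hyperplane at $\alpha$ and the normalized difference of two states in $\Phi(\alpha)$. This gives

- a unit vector $u\in\mathbb R^r$ and a number $\mu\in\mathbb R$,
- a subspace $W$ of some dimension $q\ge2$,
- a traceless hermitian matrix $K$ of Frobenius norm one with $\operatorname{ran}K\subset W$,

such that
$$H(u)x=\mu x\quad(x\in W),\qquad \operatorname{tr}KH(v)=0\quad(v\perp u). \tag{7}$$

For fixed $q$, the data $(u,\mu,W,K)$ form a semialgebraic set of dimension
$$n_q=(r-1)+1+2q(d-q)+(q^2-2).$$
For fixed data, (7) prescribes $q^2+2q(d-q)$ real coordinates of $H(u)$. It also imposes one linear equation on each of $H(v_1),\dots,H(v_{r-1})$, where the $v_j$ form a basis of $u^\perp$. These are $n_q+1$ independent affine equations on $(A_1,\dots,A_r)$.

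The space of hermitian $r$-tuples has dimension $rd^2$. So the tuples admitting such data form a semialgebraic set of dimension at most $rd^2-1$. Its Zariski closure is a proper algebraic subset. ∎

## References

1. F. Alizadeh, J.-P. Haeberly, M. Overton, *Complementarity and nondegeneracy in semidefinite programming*, Math. Programming 77 (1997), 111–128.
2. E. Asplund, *A k-extreme point is the limit of k-exposed points*, Israel J. Math. 1 (1963), 161–162.
3. A. Barvinok, *Problems of distance geometry and convex properties of quadratic maps*, Discrete Comput. Geom. 13 (1995), 189–202.
4. A. Beck, *Convexity properties associated with nonconvex quadratic matrix functions and applications to quadratic programming*, J. Optim. Theory Appl. 142 (2009), 1–29.
5. J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.
6. J. Chen, Z. Ji, C.-K. Li, Y.-T. Poon, Y. Shen, N. Yu, B. Zeng, D. Zhou, *Discontinuity of maximum entropy inference and quantum phase transitions*, arXiv:1406.5046.
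7. C. Fuchs, J. van de Graaf, *Cryptographic distinguishability measures for quantum-mechanical states*, IEEE Trans. Inform. Theory 45 (1999), 1216–1227.
8. T. Leake, B. Lins, I. Spitkovsky, *Inverse continuity on the boundary of the numerical range*, Linear Multilinear Algebra 62 (2014), 1335–1345.
9. B. Lins, I. Spitkovsky, *Inverse continuity of the numerical range map for Hilbert space operators*, arXiv:1810.04199.
10. G. Pataki, *On the rank of extreme matrices in semidefinite programs and the multiplicity of optimal eigenvalues*, Math. Oper. Res. 23 (1998), 339–358.
11. H. Reiter, N. Stavrakas, *On the compactness of the hyperspace of faces*, Pacific J. Math. 73 (1977), 193–196. (Studies, for faces of general convex bodies, a closedness condition analogous to that in Theorem 3(3).)
12. R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.
13. L. Rodman, I. Spitkovsky, A. Szkoła, S. Weis, *Continuity of the maximum-entropy inference: Convex geometry and numerical ranges approach*, J. Math. Phys. 57 (2016), 015204.
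14. M. Shirokov, *The Holevo capacity of infinite dimensional channels and the additivity problem*, Comm. Math. Phys. 262 (2006), 137–159.
15. I. Spitkovsky, S. Weis, *A new signature of quantum phase transitions from the numerical range*, arXiv:1703.00201.
16. S. Weis, *Continuity of the maximum-entropy inference*, Comm. Math. Phys. 330 (2014), 1263–1292.
17. S. Weis, *Maximum-entropy inference and inverse continuity of the numerical range*, arXiv:1502.03970.
18. S. Weis, *Matrix systems, algebras, and open maps*, arXiv:2502.01761.
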